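\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\prq}{\mathbf{Q}}
\newcommand{\rr}{\stackrel{d}{=}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{On the path transformation behind the Ciesielski--Taylor identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a pathwise explanation of the Ciesielski--Taylor identity in every dimension. A Bessel process of dimension $\delta>0$, run until it hits $1$, is turned into the part below $1$ of a Bessel process of dimension $\delta+2$ by an explicit transformation. The transformation is deterministic and invertible, and it preserves the duration of the path. It consists of one cyclic shift of the driving Brownian motion. The same rule works for Biane's pairs of diffusions, and a version of it works for storage processes with jumps. The proof rests on a cycle lemma for L\'evy processes stopped at the first occurrence of an increasing event, which we obtain by identifying two Palm measures.
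\end{abstract}

\section{Introduction}\label{intro}

Many hitting times of diffusions are known to have the same law as an occupation time of some other diffusion; a survey is given in \cite{SY}. The best known instance is due to Ciesielski and Taylor \cite{CT}. If $X$ and $R$ are Bessel processes of dimensions $\delta>0$ and $\delta+2$, both started at $0$, then
\begin{equation}\label{ct}
H:=\inf\{t: X_t=1\}\ \rr\ \int_0^\infty \indic_{\{R_s\le 1\}}\,ds=:I .
\end{equation}
Thus the exit time of Brownian motion from the unit ball of $\RR^\delta$ is distributed as the total time spent by Brownian motion in the unit ball of $\RR^{\delta+2}$.

In \cite{CT}, and for real $\delta$ in \cite{GS}, both laws are computed and found to agree. Biane \cite{Bi} extended (\ref{ct}) to a large class of pairs of diffusions by means of the Feynman--Kac formula. Later proofs use the Ray--Knight theorems \cite{Y91}, intertwining \cite{CPY}, or conjugate diffusions \cite{To,CoT}, and there are versions with jumps \cite{Be,KP}. These arguments show that two distributions coincide, but they do not turn a path of $X$ into a path of $R$. Williams gave a pathwise explanation for $\delta=1$. The lack of one in the other dimensions is an old puzzle, see \cite{W79}, \cite[Chapter 4]{Y92} and \cite{SY}, and to our knowledge it has remained unresolved.

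In this paper we find the path transformation for all $\delta>0$. Let $\beta$ be the Brownian motion driving $X$, so that away from $0$
\begin{equation}\label{bes}
dX_t=d\beta_t+\frac{\delta-1}{2X_t}\,dt .
\end{equation}
Keep the increments of $\beta$ on $[0,H]$ and repeat them periodically. For each $u\ge0$, start a solution of (\ref{bes}) from $0$ at time $u$, drive it by the periodic noise, and allow it the time $H$ to reach $1$. For $u=0$ it just succeeds. Let
$$
\sigma:=\inf\{u>0:\ \text{the solution started at time $u$ fails}\}.
$$
Now solve the same equation backwards in time, from the point $1$ at time $\sigma+H$, with reflection at $1$. Our main result, Theorem \ref{main}, says that \textsl{this solution arrives at $0$ exactly at time $\sigma$ and that, read forwards, it is a Bessel process of dimension $\delta+2$ with the time above $1$ removed}. The transformation is undone by rotating the noise in the opposite direction. The two sides of (\ref{ct}) are therefore the length of one and the same loop of noise, cut open at two different points.

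The rule is unchanged if the drift in (\ref{bes}) is replaced by any locally Lipschitz drift for which the diffusion can be started at its left boundary. Behind it lies a general fact, Theorem \ref{cycle}. Take any property of finite paths which persists when the path is extended at either end. Read a L\'evy process forwards until the property first holds, and also backwards until it first holds. Then an explicit cyclic shift carries the law of the first path to the law of the second. The reason is that a window sliding along a loop gains the property at its front end and loses it at its rear end, and that gains and losses alternate.

Our starting point was the paper of Kozlova and Salminen \cite{KS}. They proved an identity between occupation and hitting times for stationary excursions by computation, and noted that a probabilistic explanation was missing. They related the identity to Palm measures and, in the Brownian case, to Vervaat's cyclic shift \cite{Ve}; see also \cite{KS2,Pi}. We apply these two tools to the driving noise instead of the diffusion. Cyclic shifts go back to \cite{DM}, see \cite{CU} for later developments, and shifts between Palm measures of Brownian motion are studied in \cite{LMT}. Two other ingredients are known. One is Siegmund duality \cite{Si} in its sample path form \cite{CS,AP}. The other is the reduction of (\ref{ct}), by time reversal, to an identity between two hitting times; see \cite[Section 3]{SY}, where that identity is then verified with Laplace transforms. The new elements are the cycle lemma and the transformation it produces.

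There are two main sections. Section \ref{sec2} contains the cycle lemma. In Section \ref{sec3} we recall what is needed about diffusions, study the forward and backward equations, and prove the main theorem. In Section \ref{other} we treat interior starting points, which include the hitting time considered in \cite{KS}. Section \ref{sec4} consists of remarks on the scope of the method and on jumps, and Section \ref{sec5} of examples.

\section{A cycle lemma for stopped L\'evy processes}\label{sec2}

\subsection{Preliminaries}

Let $B=\{B_t:t\in\RR\}$ be a two-sided c\`adl\`ag L\'evy process in $\RR^d$ with $B_0=0$. Let $\Omega$ be the standard Borel space of c\`adl\`ag paths $w:[0,\zeta]\to\RR^d$ with $w(0)=0$ and length $\zeta=\zeta(w)\in(0,\infty)$. If $B$ is continuous, or has no positive jumps, we keep in $\Omega$ only the paths of that kind. For a function $f$ and $s<t$, we write $f[s,t]$ for the path $r\mapsto f(s+r)-f(s)$ of length $t-s$.

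Extend $w\in\Omega$ to a function $\overline w$ on $\RR$ by $\overline w(t+\zeta)=\overline w(t)+w(\zeta)$. The \textsl{rotations} of $w$ are
$$
\theta_uw:=\overline w[u,u+\zeta],\qquad u\in\RR .
$$
They form a flow, and $u\mapsto\theta_uw$ has period $\zeta$. Let $\mathbf W_t$ be the law of $B[0,t]$ and put $\Lambda:=\int_0^\infty \mathbf W_t\,dt$. A rotation interchanges two independent pieces of $B[0,t]$, so it preserves $\mathbf W_t$. Hence, for $G$ non-negative or integrable,
\begin{equation}\label{aver}
\int G\,d\Lambda=\int\Lambda(dw)\,\frac1\zeta\int_0^\zeta G(\theta_uw)\,du .
\end{equation}

The function $x\mapsto \overline w(x\zeta)-xw(\zeta)$ has period $1$. Its Fourier coefficients $c_j(w)$, $j\neq0$, satisfy
\begin{equation}\label{four}
c_j(\theta_uw)=e^{2\pi iju/\zeta}c_j(w).
\end{equation}
The variables $\zeta$, $w(\zeta)$ and $c_j(w)$, $j\ne0$, separate the points of $\Omega$ and so generate its $\sigma$-algebra. By a \textsl{test function} we mean a bounded continuous function of finitely many of them which vanishes when $\zeta$ is outside a compact subset of $(0,\infty)$. Test functions determine finite signed measures on $\Omega$. By (\ref{four}), they are continuous along the flow.

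\begin{defi}
A measurable set $C\subset\Omega$ is \textsl{increasing} if $w\in C$ whenever $w[s,t]\in C$ for some $0\le s<t\le\zeta$.
\end{defi}

Fix an increasing set $C$ and define
$$
T:=\inf\{t>0:B[0,t]\in C\},\qquad \widehat T:=\inf\{t>0:B[-t,0]\in C\}.
$$
Then $B[0,t]\in C$ for $t>T$ and $B[0,t]\notin C$ for $t<T$, and similarly for $\widehat T$. Since $B[0,t]\rr B[-t,0]$, we have $T\rr\widehat T$. In this section we assume that, almost surely,
\begin{equation}\label{ass}
0<T<\infty\quad\text{and}\quad B\text{ does not jump at time }-\widehat T .
\end{equation}
We want to compare
$$
\nu:=\text{the law of }B[0,T]\qquad\text{and}\qquad \widehat\nu:=\text{the law of }B[-\widehat T,0].
$$

\subsection{Two Palm measures}

Write $g:=\indic_C$. We first differentiate $g$ along the flow.

\begin{lem}\label{flux}
For every $\eps>0$,
\begin{equation}\label{bound}
\int_{\{\zeta>\eps\}}|g\circ\theta_\eps-g|\,d\Lambda\le2\eps ,
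\end{equation}
and for every test function $F$,
\begin{equation}\label{der}
\lim_{\eps\downarrow0}\frac1\eps\int F\,(g\circ\theta_\eps-g)\,d\Lambda=\nu(F)-\widehat\nu(F).
\end{equation}
\end{lem}
\noindent\textit{Proof:}
If $\zeta>\eps$, the path $w[\eps,\zeta]$ is an initial piece of $\theta_\eps w$ and a final piece of $w$. Therefore
$$
D_1(w):=g(\theta_\eps w)-g(w[\eps,\zeta]),\qquad D_2(w):=g(w)-g(w[\eps,\zeta])
$$
are non-negative, and $g\circ\theta_\eps-g=D_1-D_2$. Under $\mathbf W_t$, $t>\eps$, we may represent $\theta_\eps w$ as $B[0,t]$. Then $D_1=g(B[0,t])-g(B[0,t-\eps])$, which equals $\indic_{\{T<t<T+\eps\}}$ for all but at most two values of $t$. By Fubini's theorem, for bounded measurable $F$,
$$
\int_{\{\zeta>\eps\}}FD_1\,d\Lambda=\ex\int_{T\vee\eps}^{T+\eps}F\big(\theta_{-\eps}(B[0,t])\big)\,dt .
$$
Representing $w$ as $B[-t,0]$ instead, we get
$$
\int_{\{\zeta>\eps\}}FD_2\,d\Lambda=\ex\int_{\widehat T\vee\eps}^{\widehat T+\eps}F(B[-t,0])\,dt .
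$$
The choice $F=1$ gives (\ref{bound}). Let $F$ be a test function. As $\eps\downarrow0$ and $t\downarrow T$, the first integrand tends to $F(B[0,T])$, by (\ref{four}) and the right continuity of $B$. As $t\downarrow\widehat T$, the second tends to $F(B[-\widehat T,0])$, by (\ref{ass}). Bounded convergence gives (\ref{der}). \qed

\medskip
Put $g_w(u):=g(\theta_uw)$. Let $\Omega_0$ be the set of those $w$ for which $g_w$ agrees almost everywhere with a right continuous step function having finitely many jumps in a period. For $w\in\Omega_0$, let $N_w\subset\RR$ be the set of upward jumps of this step function and $\widehat N_w$ the set of downward jumps. These are the times at which the rotating path enters and leaves $C$. The set $\Omega_0$ is invariant under rotations, and $N_{\theta_uw}=N_w-u$, $\widehat N_{\theta_uw}=\widehat N_w-u$. The Palm measure of $N$ is
\begin{equation}\label{palm}
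\prq(F):=\int_{\Omega_0}\Lambda(dw)\,\frac1\zeta\sum_{u\in N_w\cap[0,\zeta)}F(\theta_uw),
\end{equation}
and $\widehat\prq$ is defined in the same way from $\widehat N$.

\begin{prop}\label{jordan}
We have $\Lambda(\Omega\setminus\Omega_0)=0$ and
$$
\prq=(\nu-\widehat\nu)^+,\qquad \widehat\prq=(\widehat\nu-\nu)^+ .
$$
\end{prop}
\noindent\textit{Proof:}
Let $V(w)\le\infty$ be the total variation, over one period, of the distributional derivative of $g_w$, and let
$$
V_\eps(w):=\frac1\eps\int_0^\zeta|g_w(u+\eps)-g_w(u)|\,du .
$$
A difference quotient is an average of translates of the derivative, so $V_\eps\le V$. The quotients converge to the derivative as distributions, so $\liminf V_\eps\ge V$. Hence $V_\eps\to V$. By (\ref{aver}), (\ref{bound}) and Fatou's lemma,
\begin{equation}\label{fin}
\int \frac{V}{\zeta}\,d\Lambda\le2 .
\end{equation}
As $g_w$ takes only the values $0$ and $1$, we have $\Omega_0=\{V<\infty\}$, and on this set $V$ is the number of jumps in a period. The counting measures of $N_w$ and $\widehat N_w$ are the vague limits of $\eps^{-1}(g_w(u+\eps)-g_w(u))^{\pm}du$, so they are measurable in $w$. By (\ref{fin}), $\Omega_0$ has full measure and $\prq$, $\widehat\prq$ are finite.

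For a test function $F$ and $w\in\Omega_0$, the quantity
$$
\frac1\eps\int_0^\zeta F(\theta_uw)\big(g_w(u+\eps)-g_w(u)\big)\,du
$$
is bounded in absolute value by $V(w)\sup|F|$. As $\eps\downarrow0$, it converges to
$$
\sum_{u\in N_w\cap[0,\zeta)}F(\theta_uw)-\sum_{u\in\widehat N_w\cap[0,\zeta)}F(\theta_uw).
$$
By (\ref{aver}), (\ref{fin}) and dominated convergence, the limit in (\ref{der}) equals $\prq(F)-\widehat\prq(F)$. Thus $\nu-\widehat\nu=\prq-\widehat\prq$. The measures $\prq$ and $\widehat\prq$ are carried by the disjoint sets $\{w\in\Omega_0:0\in N_w\}$ and $\{w\in\Omega_0:0\in\widehat N_w\}$. The claim follows from the uniqueness of the Jordan decomposition. \qed

\subsection{The cycle lemma}

With essential infima taken with respect to Lebesgue measure, define
$$
\sigma(w):=\essinf\{u>0:\theta_uw\notin C\},\quad
\widehat\sigma(w):=\essinf\{u>0:\theta_{-u}w\notin C\}.
$$
If $\{u:\theta_uw\in C\}$ is closed, these are ordinary infima. Where they are finite, put
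$$
\Theta w:=\theta_{\sigma(w)}w,\qquad \widehat\Theta w:=\theta_{-\widehat\sigma(w)}w .
$$

\begin{thm}\label{cycle}
Let $C$ be an increasing set satisfying (\ref{ass}).

1) The map $\Theta$ carries $(\nu-\widehat\nu)^+$ to $(\widehat\nu-\nu)^+$. Outside null sets of these measures it is a bijection with inverse $\widehat\Theta$, and $0<\sigma(w)=\widehat\sigma(\Theta w)<\zeta$.

2) If $\nu$ and $\widehat\nu$ are mutually singular, then
$$
\Theta\big(B[0,T]\big)\rr B[-\widehat T,0].
$$
Moreover, any random variable $U\ge0$ with $\theta_U(B[0,T])\rr B[-\widehat T,0]$ satisfies $U\ge\sigma(B[0,T])$ almost surely.
\end{thm}
\noindent\textit{Proof:}
Let $w\in\Omega_0$. The points of $N_w$ and $\widehat N_w$ alternate. For $u\in N_w$, let $u'$ be the next point of $\widehat N_w$. Then $g_w=1$ a.e.\ on $(u,u')$, while $g_w=0$ a.e.\ just to the left of $u$ and just to the right of $u'$. Consequently,
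$$
\sigma(\theta_uw)=\widehat\sigma(\theta_{u'}w)=u'-u\in(0,\zeta),\quad
\Theta\theta_uw=\theta_{u'}w,\quad \widehat\Theta\theta_{u'}w=\theta_uw .
$$
So $\Theta$ is a bijection from $\{w\in\Omega_0:0\in N_w\}$ to $\{w\in\Omega_0:0\in\widehat N_w\}$ with inverse $\widehat\Theta$. The map $u\mapsto u'$ is a bijection from $N_w$ to $\widehat N_w$ modulo $\zeta$. Hence (\ref{palm}) gives $\prq(F\circ\Theta)=\widehat\prq(F)$ for all measurable $F\ge0$, and 1) follows from Proposition \ref{jordan}.

In the singular case $\nu=\prq$ and $\widehat\nu=\widehat\prq$, which gives the first claim in 2). For the second, put $w=B[0,T]$. Almost surely $0\in N_w$ and $0\in\widehat N_{\theta_Uw}$, that is, $U\in\widehat N_w$. The smallest non-negative point of $\widehat N_w$ is $\sigma(w)$. \qed

\begin{rema}
Without singularity, $\widehat\nu$ is still obtained from $\nu$ by a rotation. Apply $\Theta$ to $w$ with probability $(d\prq/d\nu)(w)$, and otherwise leave $w$ as it is.
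\end{rema}

\section{Hitting times and occupation times}\label{sec3}

\subsection{Preliminaries}\label{prel}

We use the standard theory of linear diffusions as presented in \cite[Chapter II]{BS}. Let $-\infty\le l<1$, let $b$ be locally Lipschitz on $(l,\infty)$, and put
$$
m(x):=\exp\Big(2\int_1^xb(z)\,dz\Big),\qquad M(x):=\int_l^xm(z)\,dz .
$$
We assume that $M(1)<\infty$ and $M(\infty)=\infty$. The second condition concerns only the values of $b$ above $1$. Three diffusions are associated with $b$.

The first, $X$, has generator $\mathcal G=\frac12\frac{d^2}{dx^2}+b\frac d{dx}$ and is stopped at its hitting time $H$ of $1$. If $l$ is regular, which can happen only when $l$ is finite, we take it to be instantaneously reflecting. Otherwise $l$ is inaccessible. For $x\le1$,
$$
\ex_x(H)=\tau(x):=2\int_x^1\frac{M(z)}{m(z)}\,dz .
$$
The process can be started at $l$ precisely when
\begin{equation}\label{E}
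\tau(l)<\infty .
\end{equation}

The second, $\widehat X$, has unit diffusion coefficient and drift $-b$, and is killed if it reaches $l$. Its scale function is $M$, so it tends to $l$ almost surely.

The third, $R$, is the Doob transform of $\widehat X$ by $M$. It has drift $m/M-b$ and scale function $-1/M$. It tends to $+\infty$, and is killed if it explodes. The pairs $(X,R)$ are those of Biane \cite{Bi}, written with unit diffusion coefficient.

Under (\ref{E}), the point $l$ is an exit boundary for $\widehat X$ and an entrance boundary for $R$. Williams' time reversal theorem \cite[Theorem 2.5]{W74} then states:
\begin{quote}
(W) \ If $\widehat X_0=1$ and $R_0=l$, then $\widehat X$ reversed from its lifetime has the law of $R$ run until its last visit to $1$.
\end{quote}

For a path $f$, let $A_t:=\int_0^t\indic_{\{f_s\le1\}}ds$, counted up to the lifetime, and let $\alpha_t:=\inf\{s:A_s>t\}$. The \textsl{part of $f$ below $1$} is
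$$
f^{(-)}_t:=f_{\alpha_t},\qquad 0\le t<A_\infty,
$$
extended to $t=A_\infty$ by its limit. The duration of $R^{(-)}$ is the occupation time $I:=\int_0^\infty\indic_{\{R_s\le1\}}ds$.

Since $b$ may be singular at $l$, we spell out what is meant by the Brownian motion driving $X$. Take $a_n\downarrow l$ and $f_n\in C^2$ with $0\le f_n'\le1$, $f_n'=0$ near $l$, and $f_n'=1$ on $[a_n,\infty)$. The local martingales
\begin{equation}\label{betan}
\beta^n_t:=f_n(X_t)-f_n(X_0)-\int_0^t\mathcal Gf_n(X_s)\,ds,\qquad t\le H,
\end{equation}
have brackets $\langle\beta^n,\beta^j\rangle_t=\int_0^t(f_n'f_j')(X_s)\,ds$, and $X$ spends zero time at $l$. They therefore converge in probability, uniformly on $[0,H]$, to a Brownian motion $\beta$ run until time $H$. It is a functional of $X$, and $dX=d\beta+b(X)\,dt$ on every interval on which $X>l$. We extend $\beta$ to the whole time axis with independent Brownian increments.

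\subsection{Forward and backward equations}

Let $w$ be a continuous real path, and let $w^*(t):=w(\zeta-t)-w(\zeta)$ be its reversal. Consider the equations
\begin{align}
dx_t&=dw(t)+b(x_t)\,dt,\label{fw}\\
dz_t&=dw(t)-b(z_t)\,dt.\label{bw}
\end{align}
A solution of (\ref{fw}), read backwards from time $\zeta$, solves (\ref{bw}) driven by $w^*$. Reflection is understood in Skorokhod's sense: one adds a monotone pushing term which changes only when the solution is at the barrier. As long as they stay in a compact subset of $(l,\infty)$, solutions exist, are unique, and depend continuously on $w$ in the uniform norm.

Within such a compact set, Gronwall's lemma gives two comparison rules for solutions of the same equation. If the upper one is pushed only upwards and the lower one only downwards, a positive gap between them cannot close. If the upper one is pushed only downwards and the lower one only upwards, a gap cannot open.

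For $x\in[l,1)$ and $a\in(l,1)$, let $\Phi^{a,x}(w)$ be the solution of (\ref{fw}) started at $x\vee a$, reflected upwards at $a$, and stopped on reaching $1$. By comparison it decreases as $a\downarrow l$. We define the solution started at $x$ by
$$
\Phi^x_t(w):=\lim_{a\downarrow l}\Phi^{a,x}_t(w).
$$
For $y\in(l,1]$, let $\Psi^y(w)$ be the solution of (\ref{bw}) started at $y$ and reflected downwards at $1$. It is set equal to $l$ from the time $\lim_{a\downarrow l}\inf\{t:\Psi_t^y(w)=a\}$ onwards. Both $\Phi$ and $\Psi$ are defined for every continuous $w$, so they may be evaluated at randomly rotated paths.

\begin{lem}\label{strong}
Let $X_0=x$, where $x=l$ is allowed under (\ref{E}). Then $X_t=\Phi^x_t(\beta)$ almost surely for each $t\ge0$.
\end{lem}
\noindent\textit{Proof:}
Put $X^a:=\Phi^{a,x}(\beta)$ and let $H^a$ be its hitting time of $1$. On an interval where $X>X^a$, the process $X$ is above $a$ and solves (\ref{fw}) without pushing. Hence $X\le X^a$ and $H^a\le H$. For the diffusion reflected at $a$, the mean hitting time of $1$ from $z\ge a$ is
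$$
\tau_a(z):=2\int_z^1\frac{M(r)-M(a)}{m(r)}\,dr\le\tau(z).
$$
Since $\tau_a(x\vee a)\uparrow\tau(x)<\infty$, we have $H^a\to H$ in $L^1$. The function $\tau$ is strictly decreasing and $X_t\le\Phi_t^x(\beta)\le X_t^a$. By the Markov property,
$$
\ex(H^a-t)^+=\ex\,\tau_a(X^a_t)\le\ex\,\tau(\Phi^x_t(\beta))\le\ex\,\tau(X_t)=\ex(H-t)^+ .
$$
Letting $a\downarrow l$ shows that the last inequality is an equality, which proves the claim. \qed

\medskip
The next lemma is Siegmund duality in pathwise form; cf.\ \cite{CS,AP}.

\begin{lem}\label{dual}
For every continuous $w$ of length $\zeta$, and all $x\in[l,1)$, $y\in(l,1]$,
$$
\Phi^x_\zeta(w)<y\quad\Longleftrightarrow\quad x<\Psi^y_\zeta(w^*).
$$
\end{lem}
\noindent\textit{Proof:}
Write $Z=\Psi^y(w^*)$. Suppose that $x<Z_\zeta$. Then $z_t:=Z_{\zeta-t}$ stays in a compact subset of $(l,1]$ and solves (\ref{fw}) with a push directed upwards. Choose $a<\min z$. The path $\Phi^{a,x}(w)$ starts strictly below $z$. At a first meeting the common value would exceed $a$, so just before it $\Phi^{a,x}(w)$ would be neither pushed nor stopped. Hence the gap cannot close, and $\Phi^x_\zeta(w)\le\Phi_\zeta^{a,x}(w)<z_\zeta=y$.

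Conversely, suppose that $\Phi^{a,x}_\zeta(w)<y$ for some $a$. Then $\varphi_t:=\Phi^{a,x}_{\zeta-t}(w)$ stays in $[a,1)$ and solves (\ref{bw}), driven by $w^*$, with a push directed downwards. It starts strictly below $Z$. At a first meeting the common value would be less than $1$, so just before it $Z$ would not be pushed. Again the gap cannot close, and $Z_\zeta>\varphi_\zeta\ge x$. \qed

\begin{lem}\label{exc}
Let $\widehat X_0=y\le1$. There is a Brownian motion $W$ such that $\widehat X^{(-)}$ is $Z:=\Psi^y(W)$ run until absorption at $l$. The amount of pushing received by $Z$ up to time $t$ is
\begin{equation}\label{push}
\lim_{\eps\downarrow0}\frac1{2\eps}\int_0^t\indic_{\{Z_s>1-\eps\}}\,ds .
\end{equation}
\end{lem}
\noindent\textit{Proof:}
Let $B'$ be the Brownian motion driving $\widehat X$, and let $L$ be the local time of $\widehat X$ at $1$ with respect to Lebesgue measure. By Tanaka's formula,
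$$
\widehat X_t\wedge1=y+\int_0^t\indic_{\{\widehat X_s\le1\}}\,dB'_s-\int_0^tb(\widehat X_s)\,dA_s-\frac12L_t .
$$
All terms are constant on the intervals of constancy of $A$. Replace $t$ by $\alpha_t$. The stochastic integral becomes a Brownian motion $W$, and $\frac12L_{\alpha_t}$ is continuous and increases only when $\widehat X^{(-)}=1$. This is the equation defining $\Psi^y(W)$. The occupation time formula gives (\ref{push}). \qed

\subsection{Main path transformation}

\begin{thm}\label{main}
Assume (\ref{E}) and let $X_0=R_0=l$. Define
$$
w:=\beta[0,H],\qquad \sigma:=\inf\{u>0:\Phi^l_H(\theta_uw)<1\},\qquad v:=\theta_\sigma w,
$$
and
$$
Y_t:=\Psi^1_{H-t}(v^*),\qquad 0\le t\le H .
$$

1) Almost surely $0<\sigma<H$, and
\begin{equation}\label{result}
\{Y_t:0\le t\le H\}\ \rr\ \{R^{(-)}_t:0\le t\le I\}.
\end{equation}

2) Outside null sets, $X\mapsto Y$ is a bijection. To invert it, recover $v$ from
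\begin{equation}\label{noise}
dv(t)=dY_t-b(Y_t)\,dt-dK_t,\qquad K_t:=\lim_{\eps\downarrow0}\frac1{2\eps}\int_0^t\indic_{\{Y_s>1-\eps\}}\,ds ,
\end{equation}
on $(0,H]$. Then $\sigma=\inf\{u>0:\Phi^l_H(\theta_{-u}v)<1\}$, and $X_t=\Phi^l_t(\theta_{-\sigma}v)$ for all rational $t\le H$.

3) The rotation is the shortest possible: if $U\ge0$ is a random variable with $\theta_Uw\rr v$, then $U\ge\sigma$ almost surely.
\end{thm}
\noindent\textit{Proof:}
We apply Theorem \ref{cycle} to $B=\beta$ and
\begin{equation}\label{C}
C:=\{\omega\in\Omega:\Phi^l_\zeta(\omega)=1\}=\{\omega\in\Omega:\Psi^1_\zeta(\omega^*)=l\}.
\end{equation}
The two sets agree by Lemma \ref{dual} with $x=l$ and $y=1$. Since $\Phi$ is stopped at $1$, a path in $C$ remains in $C$ when extended to the right. Since $\Psi$ is absorbed at $l$, it remains in $C$ when extended to the left. So $C$ is increasing.

If $\omega\notin C$, then $\Psi^1(\omega^*)$ stays in a compact subset of $(l,1]$. The same then holds for all paths of that length which are uniformly close to $\omega$. Hence $\{u:\theta_u\omega\in C\}$ is closed for every $\omega$, and the infima in the theorem are the quantities $\sigma(w)$ and $\widehat\sigma(v)$ of Theorem \ref{cycle}.

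By Lemma \ref{strong}, almost surely for all rational $t$, we have $\beta[0,t]\in C$ if and only if $H\le t$. Thus $T=H$, condition (\ref{ass}) holds, and $w$ has the law $\nu$. Next put $W_s:=\beta_{-s}$ and $Z:=\Psi^1(W)$. The reversal of $\beta[-t,0]$ is $W[0,t]$. By the second description in (\ref{C}), $\widehat T$ is the absorption time of $Z$, and under $\widehat\nu$ the reversed path is distributed as $W[0,\widehat T]$.

We check that $\nu$ and $\widehat\nu$ are mutually singular. For small $r>0$,
$$
w^*(r)=X_{H-r}-1+\int_{H-r}^Hb(X_s)\,ds\le\int_{H-r}^Hb(X_s)\,ds .
$$
So $\limsup_{r\downarrow0}\omega^*(r)/r<\infty$ for $\nu$-almost every $\omega$. Under $\widehat\nu$ the path $\omega^*$ starts as a Brownian motion, and this upper limit is infinite.

Theorem \ref{cycle} now gives $0<\sigma<H$, statement 3), and $v^*\rr W[0,\widehat T]$. Therefore
$$
\{Y_{H-t}:0\le t\le H\}\rr\{Z_t:0\le t\le\widehat T\}.
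$$
By Lemma \ref{exc}, the right-hand side has the law of $\widehat X^{(-)}$ with $\widehat X_0=1$. Removing the time above $1$ commutes with time reversal, so (W) yields (\ref{result}).

Formula (\ref{noise}) is the equation of $\Psi^1(v^*)$ read in the opposite direction of time, with the pushing term identified by (\ref{push}). Together with $v(0+)=0$ it determines $v$. By Theorem \ref{cycle}, $\widehat\sigma(v)=\sigma$ and $w=\widehat\Theta v$. Finally, Lemma \ref{strong} recovers $X$ from $w$. \qed

\begin{rema}\label{inv}
Neither the law of $H$ nor that of $I$ was computed. Their equality is a special case of the almost sure identity $F(w)=F(v)$, which holds for every functional $F$ invariant under rotations. Besides the length $\zeta$, one can take jointly the total increment $w(\zeta)$, all the moduli $|c_j(w)|$, and all integrals of the form
$$
\int_0^\zeta G\big(\overline w[u,u+r]\big)\,du .
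$$
\end{rema}

\subsection{Interior starting points}\label{other}

Biane's identities also allow $R$ to start at a point $y>l$, provided that $X$ is given a random starting point. In this case no rotation is needed, and Lemma \ref{dual} leads to a transformation of Pitman's type. The idea of driving a dual process by the noise of the time-reversed process comes from the theory of strong stationary duals; see \cite{RP,DF,FL} and especially \cite{Ma,ACM}. We add the barrier at $1$. Condition (\ref{E}) is not assumed here.

\begin{thm}\label{interior}
Let $y\in(l,1]$, let $R_0=y$, and let $X_0$ have the density $m/M(y)$ on $(l,y)$. Put $\gamma_t:=2(X_t-X_0)-\beta_t$ and $Y:=\Psi^y(\gamma)$ on $[0,H]$. Then (\ref{result}) holds, and $X$ is almost surely a function of $Y$.
\end{thm}
\noindent\textit{Proof:}
Fix $t>0$. The process $X$ killed at $H$ is symmetric with respect to $m(x)\,dx$. Hence the measure $\int_l^1m(x)\,\pr_x(\,\cdot\,;t<H)\,dx$ on paths of length $t$ is invariant under time reversal. Evaluated on the reversed path at time $r$, the functional (\ref{betan}) equals
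$$
2\big(f_n(X_{t-r})-f_n(X_t)\big)+\beta^n_t-\beta^n_{t-r},
$$
which tends to $\gamma_{t-r}-\gamma_t$. So the reversed path is driven by $\gamma[0,t]^*$. Using reversibility and then Lemmas \ref{strong} and \ref{dual}, we obtain for $F\ge0$
\begin{align*}
M(y)\,\ex\big(F(\gamma[0,t]);\,t<H\big)
&=\int_l^1m(x)\,\ex_x\big(F(\beta[0,t]^*);\,X_t<y\big)\,dx\\
&=\int_l^1m(x)\,\ex\big(F(W[0,t]);\,x<Z_t\big)\,dx\\
&=\ex\big(F(W[0,t])\,M(Z_t)\big),
\end{align*}
where $W$ is a Brownian motion and $Z=\Psi^y(W)$. Thus, on $\{t<H\}$, the law of $Y$ up to time $t$ has the density $M(Z_t)/M(y)$ with respect to that of $Z$. The same is true of $R^{(-)}$ on $\{t<I\}$, by Lemma \ref{exc} and the Doob transform formula at the stopping time $\alpha_t$. As $t$ is arbitrary, (\ref{result}) follows.

By (\ref{push}), $Y$ determines $\gamma$. Close to $H$, the path $X$ is the solution of $dX=d\gamma-b(X)\,dt$ with $X_H=1$. This determines $X_t$ for rational $t<H$ close to $H$. Lemma \ref{strong}, applied to the reversed path, gives $X_{t-r}=\Phi_r^{X_t}(\gamma[0,t]^*)$ for rational $r\le t$, and so determines the rest of $X$. \qed

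\begin{rema}
For $y=1$, the process $1-X$ is a stationary diffusion in the sense of \cite{KS}, observed from time $0$ until its next zero $d_0=H$. Theorem \ref{interior} turns this piece of the stationary excursion into the part of $R$ below its starting point. By the main theorem of \cite{KS}, the times which the whole excursion spends above and below the observed level then also have the law of $I$.
\end{rema}

\section{Remarks on the scope and on jumps}\label{sec4}

\begin{rema}
Every transient diffusion on $(l,\infty)$ with unit diffusion coefficient, locally Lipschitz drift and an entrance-not-exit boundary at $l$ occurs as $R$ in Theorem \ref{main}. Indeed, if $S$ is its scale function with $S(\infty)=0$, take $M$ proportional to $-1/S$ and $b=M''/(2M')$.

The partner $X$ is the only one which works at all levels. The mean hitting times $2\int_l^rM/m$, $r>l$, determine $M$ up to a constant factor, and hence determine $b$. So, within our class of diffusions started at $l$, every identity of the form (\ref{ct}) which holds at all levels comes from a rotation. Smooth positive diffusion coefficients are reduced to our setting by a change of the space variable. We do not treat arbitrary scale functions and speed measures, nor the general self-similar processes of \cite{KP}.
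\end{rema}

The method does not rely on continuous paths. Let $B$ be a real L\'evy process of unbounded variation without positive jumps, and let $b$ be Lipschitz on $\RR$. Let $X$ solve (\ref{fw}) driven by $B$, started and reflected at $0$, and let $H$ be its hitting time of $1$. Let $\widehat X$ solve (\ref{bw}) driven by a copy $B'$ of $-B$, started at $1$ and killed on hitting $0$. This is a storage process with release rate $b$, and we assume that it hits $0$ almost surely.

Reversal now means $w^*(t):=w((\zeta-t)-)-w(\zeta-)$, with $w(0-):=0$. Let $C$ be the set of paths $w$ for which (\ref{fw}) has a solution on some $[s,t)\subset[0,\zeta]$ with $x_s=0$ and $x_{t-}=1$. Clearly $C$ is increasing.

\begin{prop}\label{jumps}
Let $v:=\Theta(B[0,H])$. The solution of (\ref{bw}) on $[0,H]$ driven by $v^*$, started and reflected at $1$, has the law of $\widehat X^{(-)}$. In particular, $H$ has the law of the time spent by $\widehat X$ in $(0,1]$.
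\end{prop}
\noindent\textit{Proof:}
A path $w$ is in $C$ if and only if the solution of (\ref{fw}) started and reflected at $0$ has the left limit $1$ at some time in $(0,\zeta]$. In one direction, start from the last zero before that time. In the other, use comparison and the absence of positive jumps. The mirror argument shows that $w\in C$ if and only if the solution of (\ref{bw}) driven by $w^*$, started and reflected at $1$, has the left limit $0$ at some time in $(0,\zeta]$.

Since $\widehat X$ has no negative jumps, the Meyer--Tanaka formula gives
$$
\widehat X_t\wedge1=1+J_t-\int_0^tb(\widehat X_s)\,dA_s-k_t,\qquad
J_t:=\int_0^t\indic_{\{\widehat X_{s-}\le1\}}\,dB'_s ,
$$
where $k$ is non-decreasing and $dk$ is carried by $\{s:\widehat X_s\ge1\}$. If $\ex(e^{i\lambda B'_t})=e^{-t\psi(\lambda)}$, then $\exp(i\lambda J+\psi(\lambda)A)$ is a local martingale, bounded up to each time $\alpha_t$. By optional stopping, $J_{\alpha_t}$, continued with independent increments after the lifetime, is a copy of $-B$. Hence $\widehat X^{(-)}$ is the reflected solution of (\ref{bw}) driven by such a copy, run until it hits $0$. In particular $0<\widehat T<\infty$, and so $0<T<\infty$.

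The time $T$ is announced by the passage times of the forward solution at $1-1/n$, and $\widehat T$ by those of the backward solution at $1/n$. A L\'evy process does not jump at a predictable time. Therefore $T=H$, condition (\ref{ass}) holds, and $\widehat T$ is the hitting time of $0$ by the backward solution. Singularity of $\nu$ and $\widehat\nu$ follows as in Theorem \ref{main}, since $\limsup_{r\downarrow0}B'_r/r=\infty$ almost surely for every L\'evy process of unbounded variation \cite{Ro}. Now apply Theorem \ref{cycle}. \qed

\medskip
For $b=0$ the resulting identity in law is, up to time reversal, the one noted by Bertoin \cite[p.~1475]{Be}.

\section{Examples}\label{sec5}

\begin{exa}\textbf{(Bessel processes)}
Let $l=0$ and $b(x)=(\delta-1)/(2x)$ with $\delta>0$. Then
$$
m(x)=x^{\delta-1},\quad M(x)=\frac{x^\delta}\delta,\quad \tau(0)=\frac1\delta,\quad
\frac{m(x)}{M(x)}-b(x)=\frac{\delta+1}{2x}.
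$$
So $R$ is a Bessel process of dimension $\delta+2$, and Theorem \ref{main} is the statement made in the Introduction.

For $\delta\ge1$ more can be said, because $b$ is non-increasing. Until it first hits $1$, the path $Y$ solves (\ref{fw}) driven by $v$. The non-negative gap $\Phi^{a,0}(v)-Y$ cannot grow while $a<\Phi^{a,0}(v)<1$, so it is at most $a$ until $\Phi^{a,0}(v)$ is stopped. Letting $a\downarrow0$, we see that $\Phi^0(v)$ is $Y$ stopped at $1$. In words, \textsl{the solution of the $\delta$-dimensional Bessel equation restarted at time $\sigma$ is a Bessel process of dimension $\delta+2$ until it hits $1$.}

For $\delta>1$ we have $w(H)=1-\int_0^Hb(X_s)\,ds$, and by (\ref{noise}), $v(H)=1-\int_0^Hb(Y_s)\,ds-K_H$. These are equal by Remark \ref{inv}. If $L$ denotes the total local time of $R$ at $1$ with respect to Lebesgue measure, we obtain
$$
\Big(H,\ \int_0^H\frac{ds}{X_s}\Big)\ \rr\
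\Big(I,\ \int_0^\infty\frac{\indic_{\{R_s\le1\}}}{R_s}\,ds+\frac{L}{\delta-1}\Big).
$$
As a check, $R$ has the Green function $2x/\delta$ from $0$. The second coordinate on the right therefore has mean $2/\delta+2/(\delta(\delta-1))=2/(\delta-1)$. The one on the left has the same mean because $\ex(\beta_H)=0$.
\end{exa}

\begin{exa}\textbf{(Reflecting diffusions on $[0,1]$)}
Let $l=0$ and let $b$ be Lipschitz on $[0,1]$. Then $\{1-Y_{H-t}:0\le t\le H\}$ is the diffusion with drift $b(1-x)$, started and reflected at $0$ and run until it hits $1$. Thus reversing the drift profile leaves the passage time unchanged, path by path. If $b=\mu>0$, then $X$ is reflecting Brownian motion with drift $\mu$, and $R$ has the drift $\mu\coth(\mu x)$.
\end{exa}

\begin{exa}\textbf{(Brownian motion with drift)}
Let $l=-\infty$ and $b=\mu>0$. Then $m/M=2\mu$, so both $X$ and $R$ are Brownian motions with drift $\mu$. In Theorem \ref{interior} with $y=1$, the variable $1-X_0$ is exponential with parameter $2\mu$, and the transformation reduces to L\'evy's:
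$$
Y_t=1+X_t-\max_{s\le t}X_s,\qquad 0\le t\le H .
$$
Equality of the durations is here the Biane--Imhof identity \cite{Bi,Im}.
\end{exa}

\end{document}
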